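\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\odd}{\mathrm{odd}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{con}[lem]{Construction}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title[Complex manifolds of complexity one]{Compact complex manifolds with equivariantly formal torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact torus $T^{n-1}$ act effectively and holomorphically on a compact connected complex manifold $X$ of dimension $n$. If $H^{\odd}(X;\Q)=0$, we prove that $X$ is Moishezon and rational. No K\"ahler assumption is made. This carries the algebraicity theorem of Ishida and Karshon from complexity zero to complexity one; in complexity two the statement is false. In particular, no complex structure on $S^6$ is preserved by an effective action of $T^2$, and the standard complex structure is the only one on $\CP^3$ with such a symmetry. The main step is to find a fixed point whose nonzero weights lie in an open half-space. Its existence is derived from the acyclicity of orbit spaces, discovered by Ayzenberg and Masuda.
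\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $X$ be a compact connected complex manifold of complex dimension $n$. Suppose that a compact torus $T=T^k$ acts on $X$ effectively, by biholomorphisms, and with at least one fixed point. Then $k\leqslant n$, and $n-k$ is the \emph{complexity} of the action. The action extends to a holomorphic action of the complex torus $G\cong(\C^*)^k$. We write $\ttt$ for the Lie algebra of $T$, and regard the tangent weights $\alpha_1,\ldots,\alpha_n$ at a fixed point as elements of $\ttt^*$. The complex structure determines their signs.

\begin{defin}
A fixed point is \emph{a source} if some $\xi\in\ttt$ is positive on all its nonzero weights. An action of $T^k$ with isolated fixed points is \emph{in general position} if any $k$ weights at any fixed point are linearly independent.
\end{defin}

On a K\"ahler manifold sources exist, and the closures of $G$-orbits are analytic sets \cite{Fr,So,Fu1}. On a general complex manifold neither statement is true. Nevertheless, in complexity zero the K\"ahler assumption is not needed. The following result answered a question of Buchstaber and Panov.

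\begin{lem}[Ishida--Karshon \cite{IK}]\label{lemIK}
A compact connected complex $n$-manifold with an effective holomorphic action of $T^n$ that has a fixed point is equivariantly biholomorphic to a smooth complete toric variety.
\end{lem}

We study the corresponding problem in complexity one: must $X$ be algebraic? Hopf surfaces show that a topological assumption is necessary, and the natural one in toric topology is $H^{\odd}(X;\Q)=0$. It implies equivariant formality and the existence of fixed points. For surfaces the answer is classical \cite{CHK}. In higher dimensions the only non-K\"ahler case known to us is that of twistor spaces, treated by Fujiki \cite{Fu2}. A test case is the sphere $S^6$, whose octonionic almost complex structure is invariant under $T^2\subset G_2$. Huckleberry, Kebekus and Peternell \cite{HKP} studied complex structures on $S^6$ whose automorphism group has an open orbit, but the orbits of $(\C^*)^2$ have codimension at least one.

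Recall that $X$ is \emph{Moishezon} if it has $n$ algebraically independent meromorphic functions. Our main result is the following.

\begin{thm}\label{thmMain}
Let $X$ be a compact connected complex manifold of dimension $n$ with $H^{\odd}(X;\Q)=0$, and let $T^{n-1}$ act on $X$ effectively and holomorphically. Then $X$ is equivariantly bimeromorphic to $\CP^1\times(\CP^1)^{n-1}$, with the trivial action on the first factor and the standard action on the second. In particular, $X$ is Moishezon and rational.
\end{thm}

Fixed points need not be isolated, and stabilizers need not be connected.

\begin{cor}\label{corMain}\leavevmode
\begin{enumerate}
\item A manifold $X$ as in Theorem~\ref{thmMain} is simply connected and has Todd genus $1$.
\item No complex structure on a rational homology $6$-sphere is invariant under an effective action of $T^2$.
\item A complex threefold that is homeomorphic to $\CP^3$ and has an effective holomorphic action of $T^2$ is biholomorphic to $\CP^3$.
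\end{enumerate}
\end{cor}

\begin{proof}
The fundamental group and $\chi(X,\mathcal O_X)$ are bimeromorphic invariants, which gives (1). On a rational homology $6$-sphere the Todd genus $c_1c_2/24$ vanishes, which gives (2). Item (3) follows because a Moishezon threefold homeomorphic to $\CP^3$ is $\CP^3$, see \cite{Ko}.
\end{proof}

Theorem~\ref{thmMain} contains two known statements.
\begin{enumerate}
\item A compact complex surface with $b_1=0$ and a nontrivial holomorphic circle action is rational, see \cite{CHK}.
\item The twistor space of a closed simply connected self-dual $4$-manifold with an effective conformal action of $T^2$ is Moishezon \cite{Fu2}. Indeed, it is an $S^2$-bundle over a manifold without odd cohomology.
\end{enumerate}

Most of the work goes into the next statement. It is false for almost complex manifolds, as the action on $S^6$ shows.

\begin{thm}\label{thmSource}
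Under the assumptions of Theorem~\ref{thmMain}, the action has a source.
\end{thm}

The key idea comes from the work of Ayzenberg and Masuda \cite{AM}: the lowest degrees of the Atiyah--Bredon--Franz--Puppe sequence force the orbit space and its skeleta to be acyclic in a range. We show that a holomorphic action without sources violates this acyclicity. Each fixed point of such an action determines a simplex, and these simplices are glued by translations. For $n\geqslant4$ the translations give a nonzero class in the first cohomology of the $(n-2)$-skeleton of $X/T$. For $n=3$ they produce a fibration of $X$ by complex tori, and this fibration is incompatible with the connectedness of the $1$-skeleton and the vanishing of $H^2(X/T)$.

Several other ideas are borrowed. Following an orbit from one cone to the next is the method of \cite{IK}. The cocycle used for $n\geqslant4$ is the obstruction to extending a GKM graph, which was studied by Kuroki \cite{Ku} and combined with acyclicity by Goertsches and Solomadin \cite{GS}. The local picture for $n=3$ is that of Mumford's degenerations \cite{Mu}, and the analysis of holonomy by leading terms is in the spirit of Ueda \cite{Ue}.

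In Section~\ref{secFaces} we collect the facts about faces and first integrals. In Section~\ref{secSource} we deduce Theorem~\ref{thmMain} from Theorem~\ref{thmSource}. Theorem~\ref{thmSource} is proved in Section~\ref{secHigh} for $n\neq3$ and in Section~\ref{secThree} for $n=3$. In Section~\ref{secExamples} we show that the assumptions cannot be dropped.

\section{Faces of holomorphic actions}\label{secFaces}

In Sections~\ref{secFaces}--\ref{secThree}, $X$ and $T=T^{n-1}$ are as in Theorem~\ref{thmMain}. If $n=1$, then $X=\CP^1$ and there is nothing to prove, so we assume $n\geqslant2$. The value of a character $\alpha$ on $g\in G$ is denoted $g^\alpha$. For $\xi\in\ttt$, let $g_\xi\in G$ be the element with $g_\xi^\alpha=e^{-\alpha(\xi)}$ for all $\alpha$.

\begin{con}\label{conChart}
By Cartan's linearization theorem, every fixed point $p$ has a $T$-equivariant holomorphic chart $\varphi_p\colon B_p\to X$. Here $B_p\subset\C^n$ is a polydisc centered at $0$, $\varphi_p(0)=p$, and $G$ acts on $\C^n$ by $(gz)_i=g^{\alpha_i}z_i$. We have
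\begin{equation}\label{eqConvex}
\varphi_p(gz)=g\varphi_p(z)\qquad\text{whenever } z\in B_p,\ gz\in B_p,\ g\in G.
\end{equation}
Indeed, write $g=tg_\xi$ with $t\in T$. The path $g_{s\xi}z$, $0\leqslant s\leqslant1$, stays in $B_p$, because the modulus of each coordinate is monotone, and $\varphi_p$ respects the vector fields of $G$.

Since the action is effective, the weights at $p$ generate the character lattice. Hence they satisfy exactly one linear relation $\sum c_i\alpha_i=0$, up to a factor. The point $p$ fails to be a source if and only if all $\alpha_i$ are nonzero and one can take all $c_i\geqslant0$.
\end{con}

\begin{con}
A \emph{face submanifold} is a connected component $Y$ of the fixed point set of a subtorus of $T$. It is a compact complex submanifold. Its \emph{rank} is the dimension of the quotient of $T$ that acts on $Y$ effectively. Any set of weights at a fixed point $p$ determines a face submanifold through $p$, whose weights at $p$ are all the weights in the linear span of this set.
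\end{con}

\begin{lem}\label{lemFaces}
Let $Y$ be a face submanifold.
\begin{enumerate}
\item $H^{\odd}(Y;\Q)=0$, $Y$ contains a fixed point, and the complexity of $Y$ is $0$ or $1$.
\item If $Y$ has complexity one, then a fixed point of $Y$ is a source of $Y$ if and only if it is a source of $X$.
\item If $Y$ has rank one, then $Y$ has a source of its own action. Moreover, $\lim_{s\to+\infty}g_{s\eta}y$ exists for all $y\in Y$ and $\eta\in\ttt$, and it is a fixed point if $\eta$ acts nontrivially on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The vanishing of odd cohomology is a standard consequence of the localization theorem. It gives $\chi(Y)>0$, so $Y^T\neq\varnothing$. The complexity of $Y$ is the dimension of the space of relations among its weights at a fixed point. This proves (1). If the complexity is one, the unique relation among the weights of $X$ involves only weights of $Y$, which proves (2).

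In (3), $Y$ is either $\CP^1$ or a surface with $b_1=0$. Such a surface is K\"ahler \cite[Thm.~IV.3.1]{BHPV}. The circle action is then Hamiltonian for an invariant K\"ahler form. Its moment map is a Morse--Bott function, and $g_{s\eta}$ is its gradient flow up to a constant factor \cite{Fr}. So the limits exist, and a minimum point is a source.
\end{proof}

Let $X_i$ be the union of the $T$-orbits of dimension at most $i$, and put $Q=X/T$, $Q_i=X_i/T$. Since $H^{\odd}(X;\Q)=0$, the Atiyah--Bredon--Franz--Puppe sequence with rational coefficients
\[
0\to H^*_T(X)\to H^*_T(X_0)\to H^{*+1}_T(X_1,X_0)\to\cdots\to H^{*+n-1}_T(X,X_{n-2})\to0
\]
is exact. In general position, its component of degree $0$ begins with the augmented cellular cochain complex of $Q_{n-2}$. Reading the sequence in degrees at most $1$ gives the following.

\begin{prop}[{Ayzenberg--Masuda \cite[Thm.~1]{AM}}]\label{propAM}
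Assume that the fixed points are isolated and the action is in general position. Then the orbit spaces of the proper face submanifolds are the cells of a rational homology cell complex $Q_{n-2}$, and
\[
\widetilde H^i(Q_{n-2};\Q)=0\ \text{ for } i\leqslant n-3,\qquad \widetilde H^i(Q;\Q)=0\ \text{ for } i\leqslant n.
\]
\end{prop}

We also need the Jouanolou--Ghys theorem \cite{Gh}: \emph{a possibly singular holomorphic foliation of codimension one on a compact connected complex manifold has a nonconstant meromorphic first integral, provided that it has infinitely many invariant irreducible compact hypersurfaces.}

\begin{lem}\label{lemPencil}
Suppose that the closure of $Gx$ is an analytic hypersurface for all $x$ in some nonempty open set. Then there are a $G$-equivariant modification $X'\to X$ with $X'$ smooth, and a $G$-invariant holomorphic map $\pi\colon X'\to\CP^1$ with connected fibers. The modification is an isomorphism outside an invariant analytic subset of $X$ of codimension at least two.
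\end{lem}

\begin{proof}
The $G$-orbits define a singular foliation of codimension one. An open set is not covered by finitely many hypersurfaces, so there is a nonconstant $G$-invariant meromorphic function. Let $X'$ be the canonical resolution of its graph \cite{BM}, and let $\pi\colon X'\to C$ be the Stein factorization of the resulting map to $\CP^1$. The curve $C$ is rational, since $b_1(X')=b_1(X)=0$.
\end{proof}

\section{Actions with a source}\label{secSource}

The hyperplanes $\ker\alpha$, where $\alpha$ runs over the finitely many nonzero weights at all fixed points, divide $\ttt$ into \emph{chambers}. The chambers form a complete fan. Let $V$ be the corresponding toric variety; it is a compactification of $G$.

We call a chamber $\rho$ \emph{good for} $x\in X$ if some point of $Gx$ has the form $\varphi_p(z)$, $z\in B_p$, where for each $i$ with $z_i\neq0$ the weight $\alpha_i$ is zero or positive on the interior of $\rho$.

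\begin{lem}\label{lemClosure}
If one chamber is good for $x$, then all chambers are. In this case the orbit map $G\to X$, $g\mapsto gx$, extends to a holomorphic map $V\to X$.
\end{lem}

\begin{proof}
Let $\rho$ be good. Replacing $x$ by a point of its orbit, we may assume $x=\varphi_p(z)$ as in the definition. Let $\rho'$ be a chamber sharing a facet with $\rho$, and let $H$ be the hyperplane of this facet. Take $\xi$ in the relative interior of the facet and $\eta$ in the interior of $\rho'$. A weight vanishes on $\xi$ if and only if it vanishes on $H$. Any other weight has the same sign on $\xi$ as on the interiors of $\rho$ and $\rho'$.

If no nonzero weight $\alpha_i$ with $z_i\neq0$ vanishes on $H$, the same point $z$ shows that $\rho'$ is good. Otherwise the limit $y=\lim_{s\to+\infty}g_{s\xi}x$, which exists in the chart, is fixed by the subtorus with Lie algebra $H$ but not by $T$. Thus $y$ lies in a face submanifold of rank one. By Lemma~\ref{lemFaces}(3), $g_{s\eta}y$ tends to a fixed point $p'$.

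Fix a large $s_0$, so that the trajectory $g_{s\eta}y$ stays in the chart at $p'$ for $s\geqslant s_0$, and put $y'=g_{s_0\eta}y$. The weight of each nonzero coordinate of $y'$ is positive on $\eta$. The trajectory $g_{s\xi}g_{s_0\eta}x$ tends to $y'$, so it stays in the same chart for large $s$. Consider a nonzero coordinate of this trajectory. Either its weight is positive on $\xi$, or the coordinate is constant and is a nonzero coordinate of $y'$. In both cases the weight is positive on the interior of $\rho'$. Hence $\rho'$ is good. Any two chambers are joined by a chain of adjacent ones, and the first claim follows.

For a good chamber $\rho$, the map $g\mapsto gz$ extends to a holomorphic map from the affine chart $V_\rho\subset V$ to $\C^n$. It takes the fixed point of $V_\rho$ into $B_p$. By \eqref{eqConvex}, the orbit map extends holomorphically to a neighborhood of this fixed point. The $G$-translates of the neighborhood cover $V_\rho$, so it extends to $V_\rho$. The extensions for different chambers agree on the dense subset $G$.
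\end{proof}

\begin{prop}\label{propRational}
If the action has a source, then the conclusion of Theorem~\ref{thmMain} holds.
\end{prop}

\begin{proof}
Let $p$ be a source, and let $E\subset\varphi_p(B_p)$ be the set of points with all coordinates nonzero. Take $\xi$ positive on the nonzero weights at $p$. An element $g\in G$ fixing a point of $E$ fixes its whole trajectory under $g_{s\xi}$. This trajectory tends to a fixed point in the chart, near which $g$ acts linearly. Hence $g^{\alpha_i}=1$ for all $i$, and $g=1$. So the orbits through $E$ are free.

Every point of $E$ has a good chamber. By Lemma~\ref{lemClosure} and Remmert's theorem, its orbit closure is an analytic hypersurface. Let $\pi\colon X'\to\CP^1$ be given by Lemma~\ref{lemPencil}.

Let $F$ be a smooth fiber of $\pi$ containing a point $x$ of $E$ over which the modification is an isomorphism. Such fibers fill an open subset of $\CP^1$. Choose a circle in $T$ with the same fixed points on $X'$ as $T$. By Lemma~\ref{lemClosure}, the map $\C^*\to X$ given by its complex orbit through $x$ extends holomorphically to $0$. This curve lifts to $X'$, so $F$ contains a fixed point. By Lemma~\ref{lemIK}, $F$ is a toric variety.

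Let $K$ be the canonical bundle of $X'$, so that $K|_F=K_F$ equivariantly. The sheaves $\pi_*K^{-m}$, $m\geqslant1$, are vector bundles on $\CP^1$, and they split into weight subbundles under $T$. By Grauert's theorem we can choose $F$ so that their fibers at $\pi(F)$ are $H^0(F,K_F^{-m})$ for all $m$. The weights of this space are the lattice points of the $m$-th multiple of a polytope containing $0$ in its interior. For large $m$ they include $0$ and a basis $\chi_1,\ldots,\chi_{n-1}$ of the character lattice.

Each weight subbundle has a nonzero meromorphic section. Taking ratios, we get nonzero meromorphic functions $u_1,\ldots,u_{n-1}$ on $X'$ with $u_i(gx)=g^{\chi_i}u_i(x)$. The map
\[
(\pi,u_1,\ldots,u_{n-1})\colon X'\dashrightarrow\CP^1\times(\CP^1)^{n-1}
\]
is equivariant. On all but finitely many of the toric fibers above, the $u_i$ restrict to nonzero multiples of the characters $\chi_i$, so the map is birational on these fibers. Therefore it has degree one.
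\end{proof}

Theorem~\ref{thmMain} is now reduced to Theorem~\ref{thmSource}.

\section{Existence of a source: case $n\neq3$}\label{secHigh}

Suppose that $X$ has no source. Then all fixed points are isolated. Let $Y$ be a minimal face submanifold of complexity one. It has no source by Lemma~\ref{lemFaces}(2). The effective action on $Y$ is in general position, since a minimal dependent proper subset of its weights would determine a smaller face submanifold of complexity one. Also $\dim Y\geqslant3$, by Lemma~\ref{lemFaces}(3). Replacing $X$ by $Y$, we see that it is enough to derive a contradiction from the following assumption:
\begin{equation}\label{eqStanding}
\begin{gathered}
n\geqslant3,\text{ and at each fixed point the weights satisfy }\textstyle\sum c_i\alpha_i=0\\
\text{with coprime positive integers } c_1,\ldots,c_n.
\end{gathered}\end{equation}
We keep this assumption until the end of Section~\ref{secThree}.

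Under \eqref{eqStanding} the action is in general position, and the proper face submanifolds are toric varieties by Lemma~\ref{lemIK}. The space $Q_1$ is an $n$-valent graph. Its edges at $p$ correspond to invariant curves $\CP^1$ tangent to the coordinate axes. The graph is connected by Proposition~\ref{propAM}.

\begin{con}
At a fixed point $p$ put $f=f_p=z_1^{c_1}\cdots z_n^{c_n}$. Two Laurent monomials have the same weight if and only if their ratio is a power of $f$. Take $B_p$ with equal radii. Then $GB_p$ is a set of the form $W_p=\{|f|<\varepsilon\}$. Indeed, $G$ can make the moduli of all coordinates equal when $f\neq0$, and arbitrarily small when $f=0$. By \eqref{eqConvex}, the chart extends to a $G$-equivariant local biholomorphism $\varphi_p\colon W_p\to X$. This extension need not be injective.
\end{con}

\begin{lem}\label{lemTransition}
Let $e$ be the edge from $p$ to $p'$ given by the $i$-th axis. After renumbering the coordinates at $p'$, there is a $G$-equivariant map $\tau_e$, defined for $z_i\neq0$ and small $|f|$, with $\varphi_{p'}\circ\tau_e=\varphi_p$. It has the form
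\begin{equation}\label{eqTransition}
z_i'=z_i^{-1}u_i(f),\qquad z_j'=z_jz_i^{-d_j}u_j(f)\quad(j\neq i),
\end{equation}
where $d_j\in\Z$, and $u_1,\ldots,u_n$ are holomorphic germs that do not vanish at $0$. Moreover, the monomial part of $f_{p'}\circ\tau_e$ is $f_p$.
\end{lem}

\begin{proof}
Take a $T$-orbit on the invariant curve, other than $p$ and $p'$. It is the bijective image of a circle in the $z_i$-axis, and of a circle in the $z_i'$-axis. Both $\varphi_p$ and $\varphi_{p'}$ are injective near these circles. So $\tau_e=\varphi_{p'}^{-1}\varphi_p$ is a $T$-equivariant biholomorphism between their neighborhoods, and it takes axis to axis.

Expand a component $z_j'$ of $\tau_e$ as a Laurent series in $z_i$ and a power series in the other variables. Only monomials of one weight occur. The component $z_i'$ contains $z_i^{-1}$. Since $\tau_e$ is invertible, after renumbering each other component $z'_j$ contains a monomial $z_jz_i^{-d_j}$. All remaining monomials are obtained from these by multiplying by powers of $f$. Negative powers do not occur, because $n\geqslant3$ and $f$ involves every variable. This gives \eqref{eqTransition}. The formula makes sense whenever $z_i\neq0$ and $|f|$ is small, and $\varphi_{p'}\circ\tau_e=\varphi_p$ holds there by analytic continuation.

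The monomial part of $f_{p'}\circ\tau_e$ is a primitive invariant monomial with positive exponents at $z_j$, $j\neq i$. Hence it equals $f_p$.
\end{proof}

\begin{con}\label{conSimplex}
To a fixed point $p$ we assign an affine space and a simplex in it:
\[
A_p=\Bigl\{y\in\R^n\Bigm|\sum c_jy_j=1\Bigr\},\qquad \Delta_p=\{y\in A_p\mid y_1,\ldots,y_n\geqslant0\}.
\]
One may think of $y_j$ as $\log|z_j|/\log|f|$. The space $\ttt$ acts on $A_p$ simply transitively, by $y_j\mapsto y_j+\alpha_j(\xi)$. The monomial part of \eqref{eqTransition} gives an affine isomorphism
\[
\ell_e\colon A_p\to A_{p'},\qquad y_i'=-y_i,\quad y_j'=y_j-d_jy_i,
\]
which commutes with translations by $\ttt$. It identifies the facet $y_i=0$ of $\Delta_p$ with the facet $y_i'=0$ of $\Delta_{p'}$, respecting the numbering of vertices. The simplices $\ell_e(\Delta_p)$ and $\Delta_{p'}$ lie on opposite sides of this facet. The reversed edge gives the inverse map.
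\end{con}

\begin{proof}[Proof of Theorem~\ref{thmSource} when \eqref{eqStanding} holds with $n\geqslant4$]
Choose an origin in each $A_p$. The maps $\ell_e$ become translations, so they form a $\ttt$-valued $1$-cochain on $Q_1$. We claim that it is a cocycle on $Q_{n-2}$.

A $2$-cell is the polygon of a toric surface. Let $p$ be one of its vertices, and let $\alpha_i,\alpha_j$ be the weights of the surface at $p$. Each map $\ell_e$ along the boundary of the polygon matches the $n-2$ normal coordinates at the two ends of $e$, and preserves their weights modulo $\langle\alpha_i,\alpha_j\rangle$. These $n-2$ residue classes are pairwise distinct: they are nonzero, and their only linear relation has all coefficients positive. So, after we go around the polygon, each normal index returns to itself. The composite of the maps $\ell_e$ therefore fixes the vertices of the face $y_i=y_j=0$ of $\Delta_p$. As it is a translation, it is the identity. The claim is proved.

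By Proposition~\ref{propAM}, $H^1(Q_{n-2};\ttt)=0$. Hence all $A_p$ can be identified with one affine space, so that all $\ell_e$ become the identity. Let $P$ be the union of the simplices $\Delta_p$ in this space. It is compact and has nonempty interior. Every point in the relative interior of a facet is an interior point of $P$, since there is a simplex on each side. Take a line that meets the interior of $P$ and misses all faces of codimension two. Its last point in $P$ is an interior point of $P$, a contradiction.
\end{proof}

\section{Existence of a source: case $n=3$}\label{secThree}

Now assume \eqref{eqStanding} with $n=3$. Glue the triangles $\Delta_p$ along their sides by the maps $\ell_e$. The result is a closed connected triangulated surface $\Sigma$ with dual graph $Q_1$. This is not yet a contradiction: for the almost complex $S^6$ one obtains a torus made of two triangles.

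Fix a vertex $p$ of $Q_1$. The group $G$ is the kernel of $f\colon(\C^*)^3\to\C^*$. Choosing a section of this homomorphism, we write points of $(\C^*)^3$ as pairs $(g,f)\in G\times\C^*$. For a loop $\gamma$ in $Q_1$ based at $p$, let $\tau_\gamma$ be the composite of the maps $\tau_e$ along $\gamma$. It is defined for small $f\neq0$, and by Lemma~\ref{lemTransition} it satisfies
\begin{equation}\label{eqHolonomy}
\varphi_p\circ\tau_\gamma=\varphi_p,\qquad \tau_\gamma(g,f)=\bigl(g\cdot f^{\lambda}v(f),\,h(f)\bigr).
\end{equation}
Here $h$ is a germ of a biholomorphism of $(\C,0)$, $v$ is a holomorphic germ $(\C,0)\to G$, and $f\mapsto f^\lambda$ is the one-parameter subgroup given by a lattice vector $\lambda=\lambda(\gamma)\in\ttt$. The composite of the maps $\ell_e$ along $\gamma$ is the translation by $\lambda(\gamma)$. We regard $\tau_\gamma$ as a germ in the variable $f$.

\begin{lem}\label{lemTorus}
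The surface $\Sigma$ is a torus, the germ $\tau_\gamma$ depends only on the class of $\gamma$ in $\pi_1(\Sigma)$, and $\gamma\mapsto\lambda(\gamma)$ maps $\pi_1(\Sigma)$ isomorphically onto a lattice in $\ttt$.
\end{lem}

\begin{proof}
A scalar product on $\ttt$ makes every triangle Euclidean. Consider a corner of a triangle $\Delta_{p_0}$, say $y_1=y_2=0$. It determines the $G$-orbit $O_0=\{z_3=0,\ z_1z_2\neq0\}\subset W_{p_0}$. The tangent cone of the triangle at this corner is $\sigma_0=\{\xi\mid\alpha_1(\xi),\alpha_2(\xi)\geqslant0\}$. For $z\in O_0$ and $\xi$ in the interior of $\sigma_0$, we have $g_{s\xi}z\to0$.

Walk around the corresponding vertex of $\Sigma$. We get fixed points $p_m$, orbits $O_m\subset W_{p_m}$, and cones $\sigma_m$, each adjacent to the previous one, which turn around the origin in one direction. Let $\tau^{(m)}$ be the composite of the first $m$ transition maps. It is defined near $O_0$, takes $O_0$ to $O_m$, and satisfies $\varphi_{p_m}\circ\tau^{(m)}=\varphi_{p_0}$.

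Let $m>0$ be the first index for which the interiors of $\sigma_m$ and $\sigma_0$ have a common vector $\xi$. For $z\in O_0$, the trajectory $g_{s\xi}\varphi_{p_0}(z)$ tends both to $p_0$ and to $p_m$. So $p_m=p_0$. Since $\varphi_{p_0}$ is equivariant and injective near $0$, we also get $\tau^{(m)}(z)=z$. Thus the walk closes up after exactly one turn, and the total angle at the vertex is $2\pi$. Since $\varphi_{p_0}$ is locally injective, $\tau^{(m)}$ is the identity near $O_0$, and hence everywhere.

The loops around the vertices of $\Sigma$ normally generate the kernel of $\pi_1(Q_1)\to\pi_1(\Sigma)$, so $\tau_\gamma$ depends only on the class in $\pi_1(\Sigma)$. Finally, $\Sigma$ is a closed flat surface whose transition maps are translations. It is therefore the quotient of a plane by its group of holonomy translations, which is a lattice isomorphic to $\pi_1(\Sigma)$.
\end{proof}

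\begin{lem}\label{lemPeriods}
There are linearly independent lattice vectors $\lambda,\mu\in\ttt$ and holomorphic germs $v,w\colon(\C,0)\to G$ such that, for small $f\neq0$, the elements
\[
a(f)=f^\lambda v(f),\qquad b(f)=f^\mu w(f)
\]
fix the point $\varphi_p(1,f)$. In particular, the $G$-orbit of this point is a compact complex torus of dimension two.
\end{lem}

\begin{proof}
Take two generators of $\pi_1(\Sigma)$, and write the corresponding germs as $(g f^\lambda v(f),h(f))$ and $(gf^\mu w(f),k(f))$. By Lemma~\ref{lemTorus} they commute, and $\lambda,\mu$ are independent. Comparing the $G$-components of the two composites gives
\begin{equation}\label{eqCommute}
\Bigl(\frac{h(f)}f\Bigr)^{\mu}\,\frac{w(h(f))}{w(f)}=\Bigl(\frac{k(f)}f\Bigr)^{\lambda}\,\frac{v(k(f))}{v(f)}.
\end{equation}
At $f=0$ this reads $h'(0)^\mu=k'(0)^\lambda$. Applying a character that kills exactly one of $\lambda,\mu$, we see that $h'(0)$ and $k'(0)$ are roots of unity. Replacing both germs by their powers, we may assume $h'(0)=k'(0)=1$.

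Suppose that $h$ and $k$ are not both the identity. Then, for some $m\geqslant1$ and $(r_1,r_2)\neq(0,0)$,
\[
h(f)/f=1+r_1f^m+O(f^{m+1}),\qquad k(f)/f=1+r_2f^m+O(f^{m+1}).
\]
The logarithms of $w(h(f))/w(f)$ and $v(k(f))/v(f)$ are $O(f^{m+1})$. So the coefficient of $f^m$ in the logarithm of \eqref{eqCommute} gives $r_1\mu=r_2\lambda$, which is impossible. Hence $h(f)=k(f)=f$, and \eqref{eqHolonomy} shows that $a(f)$ and $b(f)$ fix $\varphi_p(1,f)$.

The images of $a(f)$ and $b(f)$ in $G/T\cong\ttt$ are, up to sign, $\lambda\log|f|+O(1)$ and $\mu\log|f|+O(1)$. For small $f$ they form a basis, so $G/\langle a(f),b(f)\rangle$ is compact. The orbit is two-dimensional since $\varphi_p$ is a local biholomorphism.
\end{proof}

\begin{lem}\label{lemFibration}
There is a $G$-invariant holomorphic map $\pi\colon X\to\CP^1$ with connected fibers such that $X_1\subset\pi^{-1}(\infty)$.
\end{lem}

\begin{proof}
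The compact orbits of Lemma~\ref{lemPeriods} fill an open set, so Lemma~\ref{lemPencil} gives $\pi\colon X'\to\CP^1$. These orbits miss the center of the modification, which is invariant and has codimension at least two. Some of them lie in smooth fibers of $\pi$, and then they are whole fibers. Hence no fiber of $X'\to X$ is mapped onto $\CP^1$ by $\pi$. The fibers of $X'\to X$ are compact and connected, so $\pi$ is constant on them and descends to $X$.

The invariant map $\pi$ is constant on each curve of $X_1$. Since $Q_1$ is connected by Proposition~\ref{propAM}, $\pi(X_1)$ is one point, which we call $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSource} when \eqref{eqStanding} holds with $n=3$]
All homology and cohomology in this proof have real coefficients. The map $\pi\circ\varphi_p$ is a nonconstant holomorphic function of $f$. Take a small open round disc $D\subset\CP^1$ centered at $\infty$, whose closure contains no critical values other than $\infty$. The preimage of $\partial D$ in a small disc of the $f$-plane is a simple closed curve $\kappa$ that winds once around $0$. Put
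\[
U=X\setminus\pi^{-1}(D),\qquad S=\partial U=\pi^{-1}(\partial D).
\]
Choose fibers $F\subset S$ and $F_1=\pi^{-1}(s_1)$, where $s_1\in D\setminus\{\infty\}$.

\textbf{Step 1.} \emph{There is a class $\beta\in H^1(U/T)$ whose restriction to $F/T$ is nonzero.}

Pull back the generator of $H^2(\CP^1,\CP^1\setminus\{s_1\})$ to $H^2(Q,Q\setminus(F_1/T))$. By Proposition~\ref{propAM} we have $H^2(Q)=0$, so this class is the coboundary of some $\beta\in H^1(Q\setminus(F_1/T))$. The pullback of $\beta$ to $X\setminus F_1$ is nonzero, since it takes the value $\pm1$ on the boundary of a small disc transversal to $F_1$.

It remains to see that $H_1(F)\to H_1(X\setminus F_1)$ is onto. Let $X^\circ$ be obtained from $X\setminus F_1$ by removing the singular fibers. Then $H_1(X^\circ)$ maps onto $H_1(X\setminus F_1)$. The base of the bundle $X^\circ$ is an affine line with finitely many punctures. So $H_1(X^\circ)$ is generated by $H_1(F)$ together with any classes that project to nonzero multiples of the loops around the punctures. For these we can take the boundaries of small discs transversal to the reduced singular fibers, and they vanish in $H_1(X\setminus F_1)$. Step 1 is proved.

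\textbf{Step 2.} \emph{Every class $\beta\in H^1(U/T)$ restricts to zero on $F/T$.}

Let $M$ be the quotient of $G\times\kappa$ by the action of $\Z^2$ generated by $(g,f)\mapsto(ga(f),f)$ and $(g,f)\mapsto(gb(f),f)$. By Lemma~\ref{lemPeriods}, $\varphi_p$ induces an equivariant map $M\to S$. This is a local diffeomorphism of closed connected manifolds, hence a finite covering.

The torus $T$ acts freely on $M$, and $M/T$ is a $3$-torus fibered over $\kappa$. Choose a basis $\theta_a,\theta_b,\theta$ of $H^1(M/T)$, dual to the loops given by $a$, by $b$, and by the section $g=1$ over $\kappa$. For a character $\chi$ of $T$, consider the corresponding characteristic class $e_\chi$ of the principal bundle $M\to M/T$. The bundle is flat over a fiber of $M/T\to\kappa$. Over the $2$-torus swept out by the $a$-loops, it is glued by the $T$-component of $a\colon\kappa\to G$, which has homotopy class $\lambda$. The same holds for $b$ and $\mu$. Hence
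\[
e_\chi=\pm\bigl(\chi(\lambda)\theta_a+\chi(\mu)\theta_b\bigr)\theta .
\]
Write the pullback of $\beta$ to $M/T$ as $\beta_a\theta_a+\beta_b\theta_b+\beta_0\theta$. Then
\begin{equation}\label{eqPairing}
\langle e_\chi\beta,[M/T]\rangle=\pm\chi(\beta_b\lambda-\beta_a\mu).
\end{equation}

By Lemma~\ref{lemFibration}, the action of $T$ on $U$ has finite stabilizers. So $e_\chi$ is the pullback of a class in $H^2_T(U)=H^2(U/T)$. Moreover, $U/T$ is a compact oriented $4$-orbifold with connected boundary $S/T$, and therefore $H_3(S/T)\to H_3(U/T)$ is zero. Thus \eqref{eqPairing} vanishes for all $\chi$. Since $\lambda$ and $\mu$ are independent, $\beta_a=\beta_b=0$. A fiber of $M/T\to\kappa$ is a finite covering of $F/T$, so $\beta$ vanishes on $F/T$.

The two steps contradict each other.
\end{proof}

This completes the proof of Theorem~\ref{thmSource}. Together with Proposition~\ref{propRational}, it proves Theorem~\ref{thmMain}.

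\section{Examples}\label{secExamples}

\begin{ex}
Complexity one cannot be replaced by complexity two. Let $Y$ be a non-projective K3 surface. The manifold $Y\times\CP^{n-2}$ has no odd cohomology and carries an effective holomorphic action of $T^{n-2}$. It is not Moishezon, since $Y$ is not.
\end{ex}

\begin{ex}
The word ``Moishezon'' cannot be replaced by ``projective'' or ``K\"ahler''. It suffices to restrict the action on a smooth complete non-projective toric variety to a subtorus of codimension one.
\end{ex}

\begin{ex}
The condition $H^{\odd}(X;\Q)=0$ cannot be replaced by the existence of a fixed point, or even of a source. Let the circle rotate the first coordinate of the Hopf surface $(\C^2\setminus0)/\langle z\mapsto2z\rangle$. There is a fixed elliptic curve, and its points are sources. The product of this surface with $\CP^{n-2}$ has an action of complexity one and is not Moishezon.
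\end{ex}

\begin{ex}
The cohomological condition is needed even for isolated fixed points in general position. Let $G=(\C^*)^2$, and for $s\in\C^*$ put $a(s)=(s,e)$ and $b(s)=(e^{-1},s)$. The vectors of logarithms of their moduli have determinant $(\log|s|)^2+1>0$. So the quotients $G/\langle a(s),b(s)\rangle$ form a family of compact tori over $\C^*$, on which $G$ acts.

Fill in the fibers over $0$ and $\infty$ by Mumford's toric construction \cite{Mu}, using the $\Z^2$-periodic subdivision of the plane into two triangles per unit square. We obtain a compact complex threefold with a holomorphic $T^2$-action. It has four fixed points, and at each of them $\alpha_1+\alpha_2+\alpha_3=0$. There is no source. On a Moishezon manifold, a torus action with a fixed point has a fixed point in every orbit closure \cite{Fu1}, so this threefold is not Moishezon. Here $Q_1$ consists of two theta graphs. Thus the connectedness supplied by Proposition~\ref{propAM} is essential in Section~\ref{secThree}.
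\end{ex}

The counterexample in complexity two has non-isolated fixed points, and our argument uses complexity one both in Lemma~\ref{lemPencil} and in Construction~\ref{conSimplex}. We do not know the answer to the following question.

\begin{probl}
Let a torus act holomorphically on a compact connected complex manifold $X$ with $H^{\odd}(X;\Q)=0$. Assume that the fixed points are isolated and that the weights at each of them are pairwise linearly independent. Must the action have a source? Must $X$ be Moishezon?
\end{probl}

\end{document}
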